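\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\tikzset{every node/.style={font=\scriptsize}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\indeg{\operatorname{indeg}}
\newcommand\vol{\operatorname{vol}}
\newcommand\PS{\operatorname{PS}}
\newcommand\Car{\operatorname{Car}}
\newcommand\FF{\mathcal{F}}
\newcommand\GG{\widehat{G}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\renewcommand\vec[1]{\mathbf{#1}}

\title[Ehrhart-like polynomials of caracol graphs]{A short proof of the formula
  for Ehrhart-like polynomials of caracol graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Benedetti et al.~conjectured a product formula for the Ehrhart-like polynomial
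  of the caracol graph, whose values are volumes of flow polytopes. Jang and Kim
  proved it by way of constant terms and labeled Dyck paths. In this paper the
  formula is derived directly from the definition of volume: the cyclic shifts
  of the flow polytope tile a larger polytope, whose volume is a product of two
  beta integrals.
\end{abstract}

\maketitle

\section{Introduction}

A flow polytope consists of all ways to send a prescribed supply through an
acyclic directed graph. For several families of graphs its volume is given by a
product formula. The best known example is the complete graph, for which the
formula was conjectured by Chan, Robbins, and Yuen \cite{CRY} and proved by
Zeilberger \cite{Zeilberger}. This paper gives a short and elementary proof of
another such formula, conjectured by Benedetti et al.~\cite{Benedetti} and proved
by Jang and Kim \cite{JangKim}. We begin with the definitions.

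Write $[n]=\{1,\dots,n\}$. Let $G$ be a connected directed graph on $[n+1]$,
possibly with multiple edges, in which each edge points to its larger endpoint.
For $\vec a=(a_1,\dots,a_n)\in\ZZ^n$, the \emph{flow polytope} $\FF_G(\vec a)$ is
the set of assignments of nonnegative real numbers to the edges such that the
\emph{net flow}, that is, outflow minus inflow, equals $a_i$ at each vertex
$i\in[n]$. The net flow at the last vertex is then $-(a_1+\dots+a_n)$. The
\emph{normalized volume} $\vol P$ of a $d$-dimensional lattice polytope $P$ is
$d!$ times its Lebesgue measure in its affine hull, scaled so that a fundamental
cell of the integer points of the hull has measure $1$.

Two graphs on $[n+1]$ will appear, where $n\ge2$:
\begin{itemize}
\item The \emph{Pitman--Stanley graph} $\PS_{n+1}$ consists of the path
  $1\to2\to\dots\to n$ and an edge $(i,n+1)$ for each vertex $i$ of this path.
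\item The \emph{caracol graph} $\Car_{n+1}$ consists of the path
  $2\to3\to\dots\to n$ and two edges $(1,i)$ and $(i,n+1)$ for each vertex $i$
  of this path.
\end{itemize}

Given an integer $k\ge1$, form $\GG(k)$ by joining a new source $0$ to every
vertex of $G$ with $k$ parallel edges. Benedetti et al.~\cite{Benedetti} showed
that
\[
  E_G(k)=\vol\FF_{\GG(k)}(1,0,\dots,0)
\]
is a polynomial in $k$, the \emph{Ehrhart-like polynomial} of $G$, and they
computed it for the first graph.

\begin{theorem}[\cite{Benedetti}]\label{thm:PS}
For $n\ge2$ and $k\ge1$,
\[
  E_{\PS_{n+1}}(k)=\frac{1}{kn-1}\binom{kn+n-2}{n}.
\]
\end{theorem}

Our goal is a new proof of their conjecture for the second graph.

\begin{theorem}[{\cite[Theorem~1.2]{JangKim}}]\label{thm:main}
For $n\ge2$ and $k\ge1$,
\[
  E_{\Car_{n+1}}(k)=\frac{1}{kn+n-3}\binom{kn+2n-5}{n-1}\binom{n+k-3}{k-1}.
\]
\end{theorem}

The only earlier proof we know is that of Jang and Kim. They use the Lidskii
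formula \cite{BaldoniVergne} to write the volume as a Kostant partition function,
turn this into a constant term, and show that the constant term counts doubly
labeled Dyck paths. They then enumerate singly labeled Dyck paths by a cyclic
argument, as Yip \cite{Yip} also did, and account for the second labeling by
evaluating a hypergeometric sum.

We keep only the idea of a cyclic shift, and apply it to the polytope itself.
All the other steps then become unnecessary. The only facts we use without proof
are the volume of a simplex and Euler's beta integral.

The cyclic argument for real numbers is classical, see Spitzer \cite{Spitzer},
and it has known geometric forms for a product of two simplices. Ceballos,
Padrol, and Sarmiento \cite{CPS} triangulated $\Delta_{rn-1}\times\Delta_{n-1}$
using cyclic shifts of Dyck paths, refining for $r=1$ a subdivision of Gelfand,
Kapranov, and Zelevinsky \cite{GKZ}. Closest to our construction, von Bell
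\cite{vonBell} realized a product of two simplices by letting flow run in both
directions along a path, and subdivided it into flow polytopes indexed by cyclic
shifts of the path. Our observation is that this device, applied to the path
$2\to\dots\to n$ with the vertex $1$ held fixed, proves Theorem~\ref{thm:main}.

The proof occupies two sections. In Section~\ref{sec:relaxed} we enlarge the flow
polytope and find the volume of the enlargement. In Section~\ref{sec:cyclic} we
show that the enlargement is tiled by $n-1$ copies of the flow polytope. This
gives Theorem~\ref{thm:main}, and the same argument gives Theorem~\ref{thm:PS}.

\section{Relaxed flows}
\label{sec:relaxed}

In this section we allow negative flow on the path $2\to\dots\to n$ and compute
the volume of the resulting polytope.

Let $G=\Car_{n+1}$, and let $m=n-1$ be the number of vertices of the path. We
name the values of a flow on the edges of $\GG(k)$ outside the path as follows,
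see Figure~\ref{fig:flow}:
\begin{itemize}
\item $\vec u\in\RR^k$ on the edges $(0,1)$, and $\vec w\in\RR^k$ on the edges
  $(0,n+1)$;
\item for $i\in[m]$, $\vec v_i\in\RR^k$ on the edges $(0,i+1)$, $x_i$ on the edge
  $(1,i+1)$, and $y_i$ on the edge $(i+1,n+1)$.
\end{itemize}
Put $\vec v=(\vec v_1,\dots,\vec v_m)\in\RR^{km}$, $\vec x=(x_1,\dots,x_m)$, and
$\vec y=(y_1,\dots,y_m)$. Writing $|\vec z|$ for the sum of the entries of a
vector $\vec z$, define
\[
  h_j=\sum_{i=1}^{j}\bigl(|\vec v_i|+x_i-y_i\bigr)\qquad(0\le j\le m).
\]

\begin{figure}
\centering
\begin{tikzpicture}[>=stealth,
  vx/.style={circle,draw,inner sep=2pt},
  lb/.style={fill=white,inner sep=1.5pt}]
  \node[vx] (a0) at (1,2.4) {0};
  \node[vx] (a1) at (5,2.4) {1};
  \node[vx] (a2) at (0,0) {2};
  \node[vx] (a3) at (3,0) {3};
  \node[vx] (a4) at (6,0) {4};
  \node[vx] (a5) at (3,-1.8) {5};
  \draw[->,line width=1.5pt] (a0) -- node[lb] {$\vec u$} (a1);
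  \draw[->,line width=1.5pt] (a0) -- node[lb] {$\vec v_1$} (a2);
  \draw[->,line width=1.5pt] (a0) -- node[lb,pos=0.33] {$\vec v_2$} (a3);
  \draw[->,line width=1.5pt] (a0) -- node[lb,pos=0.2] {$\vec v_3$} (a4);
  \draw[->,line width=1.5pt] (a0) .. controls (-2.5,2) and (-2.5,-1.8) ..
     node[lb] {$\vec w$} (a5);
  \draw[->] (a1) -- node[lb,pos=0.2] {$x_1$} (a2);
  \draw[->] (a1) -- node[lb,pos=0.33] {$x_2$} (a3);
  \draw[->] (a1) -- node[lb] {$x_3$} (a4);
  \draw[->] (a2) -- node[lb] {$y_1$} (a5);
  \draw[->] (a3) -- node[lb] {$y_2$} (a5);
  \draw[->] (a4) -- node[lb] {$y_3$} (a5);
  \draw[->,dashed] (a2) -- node[lb] {$h_1$} (a3);
  \draw[->,dashed] (a3) -- node[lb] {$h_2$} (a4);
\end{tikzpicture}
\caption{A flow on $\GG(k)$ for $G=\Car_5$. A thick arrow stands for $k$ parallel
  edges, and the path is dashed.}
\label{fig:flow}
\end{figure}

Let $A$ be the affine space of all real $(\vec u,\vec v,\vec w,\vec x,\vec y)$
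satisfying
\begin{equation}\label{eq:A}
  |\vec u|+|\vec v|+|\vec w|=1,\qquad |\vec x|=|\vec u|,\qquad
  |\vec y|=|\vec x|+|\vec v|.
\end{equation}
Note that the last equation says $h_m=0$. These equations express $w_k$, $x_m$,
and $y_m$ as affine functions, with integer coefficients, of the other
\[
  d=km+2k+2m-3
\]
coordinates, which we call \emph{free}. The free coordinates therefore identify
$A$ with $\RR^d$ and its integer points with $\ZZ^d$. Let $\mu$ be the Lebesgue
measure in these coordinates, and let
\[
  Q=\{q\in A:\text{all coordinates of $q$ are nonnegative}\},\qquad
  P=\{q\in Q: h_j(q)\ge0\text{ for all }j\}.
\]

\begin{proposition}\label{prop:P}
We have $E_{\Car_{n+1}}(k)=d!\,\mu(P)$.
\end{proposition}
\begin{proof}
The net flow equations at the vertices $2,\dots,n-1$ say exactly that the $j$th
edge of the path carries $h_j$ for $1\le j\le m-1$. Given this, the equations at
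the vertices $0$, $1$, and $n$ are those in \eqref{eq:A}. Hence forgetting the
path edges is an affine bijection from the real solutions of the net flow
equations onto $A$. It matches the integer points of the two spaces and sends the
flow polytope onto $P$. Finally, the solution space is the affine hull of the
flow polytope, because the average of the unit flows along all directed paths
from $0$ to $n+1$ is positive on every edge.
\end{proof}

\begin{proposition}\label{prop:Q}
With $b=km+k+m-2$, we have
\[
  d!\,\mu(Q)=\binom{k+m-2}{m-1}\binom{b+m-1}{m-1}.
\]
\end{proposition}
\begin{proof}
Let $f_i(t)=t^i/i!$. The simplex $\{\vec z\in\RR_{\ge0}^{i}:|\vec z|=t\}$ has
measure $f_{i-1}(t)$ in its first $i-1$ coordinates. Moreover,
\begin{equation}\label{eq:f}
  f_i(t)f_j(t)=\binom{i+j}{j}f_{i+j}(t),\qquad
  \int_0^t f_i(s)f_j(t-s)\,ds=f_{i+j+1}(t),
\end{equation}
the second identity being the beta integral.

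Replace the last coordinates of $\vec u$ and $\vec v$ by $s=|\vec u|$ and
$t=|\vec u|+|\vec v|$, a change of variables with determinant $1$. For fixed
$0\le s\le t\le1$, the vectors $\vec u,\vec x,\vec v,\vec y,\vec w$ range
independently over five simplices, with coordinate sums $s,s,t-s,t,1-t$
respectively. Thus, by \eqref{eq:f},
\begin{align*}
  \mu(Q)&=\int_0^1\left(\int_0^t f_{k-1}(s)f_{m-1}(s)f_{km-1}(t-s)\,ds\right)
          f_{m-1}(t)f_{k-1}(1-t)\,dt\\
        &=\binom{k+m-2}{m-1}\int_0^1 f_b(t)f_{m-1}(t)f_{k-1}(1-t)\,dt\\
        &=\binom{k+m-2}{m-1}\binom{b+m-1}{m-1}f_{b+m+k-1}(1).
\end{align*}
Since $b+m+k-1=d$, the last factor is $1/d!$.
\end{proof}

\section{Cyclic shifts}
\label{sec:cyclic}

In this section we compare $P$ with $Q$ and deduce the two theorems.

\begin{lemma}\label{lem:cyclic}
We have $\mu(Q)=m\,\mu(P)$.
\end{lemma}
\begin{proof}
Let $\rho$ be the map that fixes $\vec u$ and $\vec w$ and replaces each triple
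$(\vec v_i,x_i,y_i)$ by $(\vec v_{i+1},x_{i+1},y_{i+1})$, with subscripts modulo
$m$. It preserves \eqref{eq:A}, so it is an affine map of $A$ with $\rho(Q)=Q$.
It also preserves $\mu$, since $\rho^m$ is the identity.

As $h_m=h_0=0$ on $A$, the subscript of $h_j$ can be read modulo $m$ too, and
\[
  h_j(\rho^r q)=h_{r+j}(q)-h_r(q).
\]
Hence, for $q\in Q$ and $0\le r\le m-1$, we have $\rho^r q\in P$ if and only if
$h_r(q)$ is the minimum of $h_0(q),\dots,h_{m-1}(q)$. So $Q$ is the union of the
$m$ sets $\rho^{-r}(P)$, each of measure $\mu(P)$, and two of them can meet only
where $h_i=h_j$ for some $0\le i<j\le m-1$. This happens on a set of measure
zero, because $h_j-h_i$ is a linear form in the free coordinates in which $y_j$
has coefficient $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:P} and \ref{prop:Q} and Lemma~\ref{lem:cyclic},
\begin{equation}\label{eq:final}
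  E_{\Car_{n+1}}(k)=\frac1m\binom{b+m-1}{m-1}\binom{k+m-2}{m-1}
  =\frac1b\binom{b+m-1}{m}\binom{k+m-2}{k-1}.
\end{equation}
This is the stated formula, since $m=n-1$ and $b=kn+n-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PS}]
Use the path $1\to\dots\to n$, so that $m=n$, and omit $\vec u$ and $\vec x$. The
equations \eqref{eq:A} become $|\vec v|+|\vec w|=1$ and $|\vec y|=|\vec v|$, and
now $d=kn+n+k-2$. The arguments for Proposition~\ref{prop:P} and
Lemma~\ref{lem:cyclic} give $E_{\PS_{n+1}}(k)=d!\,\mu(Q)/n$. Slicing $Q$
according to $t=|\vec v|$, we get
\[
  E_{\PS_{n+1}}(k)=\frac{d!}{n}\int_0^1 f_{kn-1}(t)f_{n-1}(t)f_{k-1}(1-t)\,dt
  =\frac1n\binom{kn+n-2}{n-1},
\]
which equals $\frac1{kn-1}\binom{kn+n-2}{n}$.
\end{proof}

We end with a discrete version of the argument. It is not needed above, but it
shows what the binomial coefficients in \eqref{eq:final} count.

\begin{remark}
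By the in-degree formula of Postnikov and Stanley, see
\cite[Corollary~1.4]{MeszarosMorales}, $E_{\Car_{n+1}}(k)$ is the number of
nonnegative integer flows on $\GG(k)$ with net flow $0$ at the vertex $0$ and
$\indeg(i)-1$ at each $i\in[n]$. The latter net flows are
$k-1,k,k+1,\dots,k+1$. The edges leaving $0$ carry no flow, so such a flow is
the same as a pair $\vec x,\vec y\in\ZZ_{\ge0}^m$ with $|\vec x|=k-1$ and
$|\vec y|=b$ for which the sequence $(k+1+x_i-y_i)_{i\in[m]}$ has all its partial
sums positive. Without the last condition there are
$\binom{k+m-2}{m-1}\binom{b+m-1}{m-1}$ pairs, and for each of them the sequence
has sum $1$. The cycle lemma \cite{DvoretzkyMotzkin,Raney} states that, for a
sequence of $m$ integers with sum $1$, exactly one of the $m$ cyclic shifts has
all its partial sums positive. This gives \eqref{eq:final} again.
\end{remark}

\begin{thebibliography}{99}

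\bibitem{BaldoniVergne}
W.~Baldoni and M.~Vergne,
Kostant partitions functions and flow polytopes,
\emph{Transform. Groups} \textbf{13} (2008), 447--469.

\bibitem{vonBell}
M.~von Bell,
A subdivision algebra for a product of two simplices via flow polytopes,
arXiv:2205.09168.

\bibitem{Benedetti}
C.~Benedetti, R.~S. Gonz\'alez D'Le\'on, C.~R.~H. Hanusa, P.~E. Harris,
A.~Khare, A.~H. Morales, and M.~Yip,
A combinatorial model for computing volumes of flow polytopes,
\emph{Trans. Amer. Math. Soc.} \textbf{372} (2019), 3369--3404.

\bibitem{CPS}
C.~Ceballos, A.~Padrol, and C.~Sarmiento,
Dyck path triangulations and extendability,
\emph{J. Combin. Theory Ser. A} \textbf{131} (2015), 187--208.

\bibitem{CRY}
C.~S. Chan, D.~P. Robbins, and D.~S. Yuen,
On the volume of a certain polytope,
\emph{Experiment. Math.} \textbf{9} (2000), 91--99.

\bibitem{DvoretzkyMotzkin}
A.~Dvoretzky and Th.~Motzkin,
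A problem of arrangements,
\emph{Duke Math. J.} \textbf{14} (1947), 305--313.

\bibitem{GKZ}
I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky,
\emph{Discriminants, Resultants, and Multidimensional Determinants},
Birkh\"auser, Boston, 1994.

\bibitem{JangKim}
J.~Jang and J.~S. Kim,
Volumes of flow polytopes related to caracol graphs,
\emph{Electron. J. Combin.} \textbf{27} (2020), no.~4, Paper 4.21;
arXiv:1911.10703.

\bibitem{MeszarosMorales}
K.~M\'esz\'aros and A.~H. Morales,
Volumes and Ehrhart polynomials of flow polytopes,
\emph{Math. Z.} \textbf{293} (2019), 1369--1401.

\bibitem{Raney}
G.~N. Raney,
Functional composition patterns and power series reversion,
\emph{Trans. Amer. Math. Soc.} \textbf{94} (1960), 441--451.

\bibitem{Spitzer}
F.~Spitzer,
A combinatorial lemma and its application to probability theory,
\emph{Trans. Amer. Math. Soc.} \textbf{82} (1956), 323--339.

\bibitem{Yip}
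M.~Yip,
A Fuss--Catalan variation of the caracol flow polytope,
arXiv:1910.10060.

\bibitem{Zeilberger}
D.~Zeilberger,
Proof of a conjecture of Chan, Robbins, and Yuen,
\emph{Electron. Trans. Numer. Anal.} \textbf{9} (1999), 147--148.

\end{thebibliography}

\end{document}
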